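\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}
\title[A short proof of the Hessian estimate]{A short proof of the Hessian estimate for the sigma-2 equation in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Warren--Yuan interior Hessian estimate for $\sigma_2=1$ in
$\mathbb{R}^3$ by elementary calculus. The proof also lowers the exponent in
the estimate from $M^3$ to $M\ln(2+M)$, where $M$ is the scaled gradient bound.
This is optimal up to the logarithm.
\end{abstract}
\maketitle

\section{Introduction}

This note gives a short, self-contained proof of the interior Hessian estimate
of Warren and Yuan \cite{WY} for the three dimensional equation
\begin{equation}
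\sigma_2(D^2u)=\lambda_1\lambda_2+\lambda_2\lambda_3+\lambda_3\lambda_1=1.
\label{sigma2}
\end{equation}
Here $\lambda_1,\lambda_2,\lambda_3$ denote the eigenvalues of $D^2u$. We
obtain the estimate in a stronger form.

\begin{theorem}\label{main}
Suppose that $u$ is smooth and solves \eqref{sigma2} in
$B_R(0)\subset\mathbb{R}^3$, and put $M=\sup_{B_R(0)}|Du|/R$. Then, with an
absolute constant $C$,
\begin{equation}
|D^2u(0)|\le\exp\left[CM\ln(2+M)\right].\label{new}
\end{equation}
In particular, the estimate of \cite[Theorem 1.1]{WY} holds:
\begin{equation}
|D^2u(0)|\le C\exp\left[CM^3\right].\label{old}
\end{equation}
\end{theorem}

No convexity or sign condition is assumed. The exponent in \eqref{new} cannot
be replaced by $o(M)$; see the remark at the end of Section 3.

The interior estimate for $\sigma_2=1$ in the plane is due to Heinz \cite{H}.
For $\sigma_k=1$ with $k\ge3$ there is no such estimate, by the examples of
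Pogorelov \cite{P} and Urbas \cite{U}. Warren and Yuan proved \eqref{old} by
working on the gradient graph $(x,Du)$, which is special Lagrangian and hence
minimal \cite{HL}. They established a Jacobi inequality for the nonsmooth
function $\ln\sqrt{1+\lambda_{\max}^2}$, and applied both the mean value and
the Sobolev inequality of Michael and Simon \cite{MS}. Wang and Yuan
\cite{WdY} refined this method and replaced $M^3$ by $M^2$, the best earlier
exponent known to us. Qiu \cite{Q} treated variable right hand sides. He used a
Jacobi inequality for $\ln\Delta u$, and avoided the Sobolev inequality by
means of a doubling estimate and a second differential inequality, for the
volume element. The doubling proofs of Shankar and Yuan \cite{SY2}, who also
settled dimension four, and of Shankar \cite{S} rest on an Alexandrov type
theorem, Savin's small perturbation theorem, and compactness. Recently Li and
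Wu \cite{LW} obtained an interior estimate in every dimension, by a barrier
argument combined with the solvability of the Dirichlet problem \cite{CNS} and
the gradient and Pogorelov estimates of Chou and Wang \cite{CW}. The bounds
stated in \cite{Q,SY2,S,LW} are not explicit in $M$.

The idea of our proof is to use
\[
\frac1r=\frac1{\sqrt{|x|^2+|Du(x)-Du(0)|^2}}
\]
in place of the Green's function of the linearized operator, and to pair it
with $b=\ln\Delta u$ cut off \emph{in the variable $x$ alone}. By the Jacobi
inequality, errors arise only where the cut-off varies. There $1/r$ is bounded,
and the coefficients of the operator are at most $2\Delta u$. This gives
$b(0)\le C\int b\,\Delta u\,dx$ at once, and integration by parts bounds the
right side by $CM^2$. The volume of the graph never has to be estimated. For
that reason no Sobolev inequality, doubling estimate, or comparison solution is
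needed, and the proof quotes no result from minimal surface theory or elliptic
theory.

Several ingredients are borrowed. The plan of combining a Jacobi inequality, a
mean value inequality and integration by parts comes from \cite{WY}, as does
the identity \eqref{conf}. Lemma \ref{jacobi} is due to Qiu \cite{Q}, with
another constant; see also \cite{SY2}. Step 2 and the first half of Step 3 in
Section 3 follow \cite{WY}, as adapted to $\ln\Delta u$ in \cite{Q}. Lemma
\ref{green} expresses the classical superharmonicity of $1/r$ on a three
dimensional minimal submanifold, and the computation is the one behind the
monotonicity formula in \cite{MS,Q}. A mean value inequality with weight
$\Delta u$ was found for semiconvex solutions by Shankar and Yuan \cite{SY1},
through the Legendre--Lewy transform. What we add is the direct derivation of
such an inequality for all solutions in dimension three (Step 1), a proof of
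Lemma \ref{jacobi} by one weighted Cauchy--Schwarz inequality, and the
refinement \eqref{new}.

We do not know whether the logarithm in \eqref{new} can be removed.

\medskip
\textbf{Notation.} Subscripts on $u$ and on $S=\Delta u$ denote partial
derivatives. We write $|D^2u|^2=\sum u_{ij}^2$, $|D^3u|^2=\sum u_{ijk}^2$, and
$a^-=\max\{-a,0\}$. Balls are centered at the origin, and $C$ stands for
positive absolute constants. In pointwise computations we rotate the
coordinates so that $D^2u$ is diagonal at the point in question. The
eigenvalues are not ordered and are never differentiated.

\section{Preliminary inequalities}

Equation \eqref{sigma2} can be written as
\begin{equation}
S^2=2+|D^2u|^2.\label{square}
\end{equation}
Thus $S$ never vanishes. In this section $u$ is a smooth solution on $B_2$ with
$S>0$. Set
\[
F=(F_{ij})=SI-D^2u,\qquad L=\sum_{i,j}F_{ij}\partial_{ij},\qquad
\langle\xi,\zeta\rangle_F=F\xi\cdot\zeta,\qquad|\xi|_F^2=F\xi\cdot\xi.
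\]
By \eqref{square}, the two numbers $S\pm\lambda_i$ lie in $(0,2S)$ and their
product is at least $2$. So the eigenvalues $f_i=S-\lambda_i$ of $F$ satisfy
\begin{equation}
1/S\le f_i\le2S.\label{ell}
\end{equation}
Since $\sum_i\partial_iF_{ij}=S_j-\Delta u_j=0$, we have
\begin{equation}
\int vLw\,dx=-\int\langle Dv,Dw\rangle_F\,dx=\int wLv\,dx\label{parts}
\end{equation}
for smooth $v$ and $w$, one of which has compact support. Applying
$\partial_k$ and $\Delta$ to \eqref{square} gives, respectively,
\begin{equation}
Lu_k=0,\qquad LS=|D^3u|^2-|DS|^2.\label{diff}
\end{equation}

\begin{lemma}\label{jacobi}
The function $b=\ln S$ satisfies the Jacobi inequality
\[
Lb\ge\frac1{11}|Db|_F^2.
\]
\end{lemma}

\begin{proof}
Put $t_i=\lambda_i/S$, so that $\sum t_i=1$ and $\sum t_i^2<1$. Then
$t_k^2+\frac12(1-t_k)^2<1$, that is, $-\frac13<t_k<1$. Put also
\[
Q_k=u_{kkk}^2+3\sum_{i\ne k}u_{iik}^2,\qquad\text{so that}\qquad
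|D^3u|^2\ge Q_1+Q_2+Q_3.
\]
The equation $Lu_k=0$ reads $S_k=\sum_it_iu_{iik}$. By the Cauchy--Schwarz
inequality,
\[
S_k^2\le\Big(t_k^2+\frac13\sum_{i\ne k}t_i^2\Big)Q_k\le\frac{1+2t_k^2}{3}\,Q_k.
\]
Hence, by \eqref{diff},
\[
LS\ge\sum_k(Q_k-S_k^2)\ge\sum_k\frac{2(1+t_k)}{1+2t_k^2}\,(1-t_k)S_k^2
\ge\frac{12}{11}\,\frac{|DS|_F^2}{S}.
\]
The last step uses $1-t_k=f_k/S$ and
\[
11(1+t)-6(1+2t^2)=(1+3t)(5-4t)>0\qquad\text{for }-\tfrac13<t<1.
\]
Since $Lb=LS/S-|DS|_F^2/S^2$, the lemma follows.
\end{proof}

\begin{lemma}\label{green}
Suppose that $Du(0)=0$, and let $r=\sqrt{|x|^2+|Du|^2}$. Then every
nonnegative $w\in C_0^\infty(B_2)$ satisfies
\[
4\pi w(0)\le\int\frac{(Lw)^-}{r}\,dx.
\]
\end{lemma}

\begin{proof}
By \eqref{sigma2},
$1+\lambda_1^2=(\lambda_1+\lambda_3)(\lambda_1+\lambda_2)=f_2f_3$, and
similarly for the other indices. With $V=f_1f_2f_3=\det F$, it follows that
\begin{equation}
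f_i(1+\lambda_i^2)=V\quad(i=1,2,3),\qquad\prod_i\sqrt{1+\lambda_i^2}=V.
\label{conf}
\end{equation}
Using $Lu_k=0$ and the Cauchy--Schwarz inequality, we find
\[
L(r^2/2)=\sum_if_i(1+\lambda_i^2)=3V,\qquad
|D(r^2/2)|_F^2=\sum_if_i(x_i+\lambda_iu_i)^2\le Vr^2.
\]
For $\varepsilon>0$, the smooth function $G=(r^2+\varepsilon^2)^{-1/2}$
therefore satisfies
\[
-LG=G^3L(r^2/2)-3G^5|D(r^2/2)|_F^2\ge3\varepsilon^2VG^5.
\]
Multiplying by $w$ and using \eqref{parts}, we get
\[
\int3\varepsilon^2wVG^5\,dx\le-\int GLw\,dx\le\int\frac{(Lw)^-}{r}\,dx.
\]
On the left, substitute $x=\varepsilon y$, in coordinates that diagonalize
$D^2u(0)$. Since $Du(0)=0$, we have
$r^2(\varepsilon y)/\varepsilon^2\to\sum(1+\lambda_i^2(0))y_i^2$ as
$\varepsilon\to0$. By Fatou's lemma and the second identity in \eqref{conf},
the lower limit of the left side is at least
\[
\int_{\mathbb{R}^3}\frac{3w(0)V(0)\,dy}
{\big(1+\sum(1+\lambda_i^2(0))y_i^2\big)^{5/2}}
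=\int_{\mathbb{R}^3}\frac{3w(0)\,dz}{(1+|z|^2)^{5/2}}=4\pi w(0).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

We may suppose that $M<\infty$. Replace $u$ by
\[
\pm\frac4{R^2}\left[u\Big(\frac{Rx}2\Big)-Du(0)\cdot\frac{Rx}2\right],
\]
with the sign that makes the Laplacian positive. This preserves \eqref{sigma2}
and $|D^2u(0)|$. Now $u$ is a solution on $B_2$ with $S>0$, $Du(0)=0$, and
$|Du|\le4M$. By \eqref{square}, the function $b=\ln S$ satisfies
\[
|D^2u|\le e^b,\qquad\ln\sqrt2\le b\le S,
\]
so it suffices to bound $b(0)$. Fix one cut-off function
$\eta\in C_0^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$.

\medskip
Step 1. We apply Lemma \ref{green} to $w=\eta^4b$. By Lemma \ref{jacobi} and
$L(\eta^4)\ge4\eta^3L\eta$,
\begin{align*}
Lw&\ge\frac1{11}\eta^4|Db|_F^2+8\eta^3\langle D\eta,Db\rangle_F+4b\eta^3L\eta\\
&\ge-176\,\eta^2|D\eta|_F^2+4b\eta^3L\eta\\
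&\ge-C\eta^2bS,
\end{align*}
where the last line uses \eqref{ell} and $b\ge\ln\sqrt2$. In $B_{1/2}$ we have
$Lw=Lb\ge0$. Outside $B_{1/2}$ we have $2r\ge\sqrt{1+|Du|^2}$. Thus Lemma
\ref{green} gives the mean value inequality
\begin{equation}
b(0)\le C\int\eta^2b\,\frac{\Delta u}{\sqrt{1+|Du|^2}}\,dx.\label{mean}
\end{equation}

Step 2. We bound the gradient of $\eta^2b$ in $L^1$. By Lemma \ref{jacobi} and
\eqref{parts},
\begin{align*}
\int\eta^2|Db|_F^2\,dx&\le11\int\eta^2Lb\,dx
=-22\int\eta\langle D\eta,Db\rangle_F\,dx\\
&\le\frac12\int\eta^2|Db|_F^2\,dx+242\int|D\eta|_F^2\,dx.
\end{align*}
The upper bound in \eqref{ell} then gives
$\int\eta^2|Db|_F^2\,dx\le C\int_{B_1}S\,dx$. The lower bound gives
$|Db|\le\sqrt S\,|Db|_F\le S+|Db|_F^2$. Together with $b\le S$ and the
divergence theorem, these yield
\begin{equation}
\int|D(\eta^2b)|\,dx\le C\int_{B_1}\Delta u\,dx\le CM.\label{bv}
\end{equation}

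Step 3. We integrate by parts in \eqref{mean}. If we discard the denominator,
then \eqref{bv} gives
\[
b(0)\le C\int\eta^2b\,\Delta u\,dx=-C\int D(\eta^2b)\cdot Du\,dx\le CM^2.
\]
Since $M^2\le1+M^3$, \emph{the Warren--Yuan estimate \eqref{old} is proved.}

To obtain \eqref{new}, we keep the denominator. Let
\[
\mu=\frac1{\sqrt{1+|Du|^2}},\qquad
h=\frac{\arcsinh|Du|}{|Du|}=\int_0^1\frac{d\tau}{\sqrt{1+\tau^2|Du|^2}}.
\]
The integral defines $h$ as a smooth function on all of $B_2$ and shows that
$h\ge\mu$. Where $Du\ne0$, put $\nu=Du/|Du|$. The second derivative
$u_{\nu\nu}=(D^2u)\nu\cdot\nu$ is at most $\Delta u$, because $F>0$. Therefore
\[
\operatorname{div}(hDu)=h\Delta u-(h-\mu)u_{\nu\nu}\ge\mu\Delta u.
\]
Where $Du=0$, both $\operatorname{div}(hDu)$ and $\mu\Delta u$ equal
$\Delta u$. Moreover, $|hDu|\le\arcsinh(4M)\le3\ln(2+M)$. From \eqref{mean} and
\eqref{bv} we conclude that
\[
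b(0)\le C\int\eta^2b\,\operatorname{div}(hDu)\,dx
=-C\int D(\eta^2b)\cdot hDu\,dx\le CM\ln(2+M).
\]
This is \eqref{new}, and Theorem \ref{main} is proved.\qed

\medskip
\textbf{Remark.} Exponential dependence on $M$ is already necessary for
solutions of two variables, as shown by Mooney and Shankar \cite{MSh}. Here is
such an example in closed form. For $0<\varepsilon<1$ and
$x\in B_1\subset\mathbb{R}^3$, let
\[
q=\sqrt{x_1^2+\varepsilon^2\cos^2x_2},\qquad
u=x_1\arcsinh\frac{x_1}{\varepsilon\cos x_2}-q.
\]
Then $Du=\big(\arcsinh\frac{x_1}{\varepsilon\cos x_2},\ q\tan x_2,\ 0\big)$ and
\[
u_{11}=\frac1q,\qquad u_{12}=\frac{x_1\tan x_2}{q},\qquad
u_{22}=q+\frac{x_1^2\tan^2x_2}{q}.
\]
So $u$ solves \eqref{sigma2} with $M\le\ln(1/\varepsilon)+C$, while
$u_{11}(0)=1/\varepsilon$.

\end{document}
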